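# Eigenfunction frames for arbitrary phase-space covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dörfler and Romero proved that, for an admissible cover of the time-frequency plane, the first α|Ω| eigenfunctions of the localization operators of the cells Ω form a frame. Their constant α is unspecified and depends on the cover. We remove admissibility and all regularity assumptions on the window, and we obtain nearly tight frames for every partition into bounded measurable sets. The number of eigenfunctions needed is the volume of the cell plus that of a collar around it. For the Gaussian window we determine the optimal collar width, including its leading constant. We also give an exact integral test for the eigenvalues that may be discarded, and an asymptotically sharp value of α.

## 1. Setting and results

Put $n=2d$. Let $B_r(z)$ be the closed ball in $\mathbb R^n$, let $B_r=B_r(0)$, and write
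$$\Omega^r=\{z:\operatorname{dist}(z,\Omega)\le r\}.$$
Set $\pi(x,\xi)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$ and $V_hf(z)=\langle f,\pi(z)h\rangle$. A *window* is any $\varphi\in L^2(\mathbb R^d)$ with $\|\varphi\|=1$. We write
$$V=V_\varphi,\qquad \varphi_z=\pi(z)\varphi,\qquad k=|V\varphi|,\qquad H_\Omega=V^*1_\Omega V.$$
The Gaussian window is $g(t)=2^{d/4}e^{-\pi|t|^2}$.

A *cover with overlap* $\beta$ is a countable family of nonempty bounded measurable sets $\Omega_\gamma\subset\mathbb R^n$ with $1\le\sum_\gamma1_{\Omega_\gamma}\le\beta$ almost everywhere. It is a *partition* if $\beta=1$. Put $D_\gamma=\operatorname{diam}\Omega_\gamma$ and $H_\gamma=H_{\Omega_\gamma}$. Let $\lambda_1^\gamma\ge\lambda_2^\gamma\ge\cdots$ be the eigenvalues of $H_\gamma$, with any choice of orthonormal eigenfunctions $e_j^\gamma$.

Given $N_\gamma\in\{0,1,\dots,\infty\}$, we *retain* the indices $j\le N_\gamma$ and *discard* the others. This gives two systems:
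$$\mathcal E=\Big\{\sqrt{\lambda_j^\gamma}\,e_j^\gamma:j\le N_\gamma\Big\},\qquad \mathcal E'=\{\lambda_j^\gamma e_j^\gamma:j\le N_\gamma\}.$$

### Previous results

A cover is *admissible* if it is indexed by a relatively separated set $\Gamma\subset\mathbb R^n$ and $\Omega_\gamma\subset B_R(\gamma)$ for a fixed $R$.

**Theorem** (Dörfler–Romero [6, Theorems 1.1 and 5.5]). *Suppose that the cover is admissible and $\varphi\in M^1$, that is, $k\in L^1$. There is $\alpha>0$ such that $\mathcal E'$ is a frame of $L^2(\mathbb R^d)$ whenever $N_\gamma\ge\alpha|\Omega_\gamma|$ and $\sup N_\gamma<\infty$.*

Neither α nor the frame bounds are computed. If all cells contain a ball $B_r(\gamma)$ of fixed radius, the eigenvalue weights can be dropped [6, Theorem 5.10]. The theorem builds on the lattice case [4, 5] and on Romero's norm equivalences [11].

To my knowledge this remains the best result for irregular covers. It is applied in [7], and related operator-valued Gabor frames are studied in [9, 12]. Precise eigenvalue counts are known for a single sufficiently regular domain [1, 10], but they do not address the frame property. The frames of near-critical density in [2] consist of reproducing kernels and are not adapted to a prescribed cover.

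### New results

In the main theorem, $N_\gamma$ is determined by the cell $\Omega_\gamma$ alone. Cells may be arbitrarily small, large, rough or interlaced, and the cover need not be locally finite.

**Theorem A.** *Let $\varphi$ be any window, $\beta\ge1$ and $0<\varepsilon<1$. There is a nondecreasing function $r:[0,\infty)\to(0,\infty)$ such that, for every cover with overlap $\beta$, the condition*
$$N_\gamma\ge\big|\Omega_\gamma^{\,r(D_\gamma)}\big|\quad\text{for all }\gamma\tag{1}$$
*implies that $\mathcal E$ is a frame with bounds $1-\varepsilon$ and $\beta$. In the following, $C$ does not depend on the cover.*

*(a) For every window one may take $r(D)=C(1+D)\log(2+D)$. For covers with $\sup D_\gamma\le D$, one may instead use a single radius that is $o(D)$ as $D\to\infty$.*

*(b) For a Schwartz window and any $\delta>0$, one may take $r(D)=C(1+D)^\delta$.*

*(c) For the Gaussian window one may take*
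$$\pi r(D)^2=n\log(e+D)+2\log\log(e+D)+C.$$

*(d) The leading term in (c) is optimal. Let $\varphi=g$, and let $r$ be a positive nondecreasing function such that*
$$\pi r(D)^2\le n\log D-(n+1)^2\log\log D\tag{2}$$
*for arbitrarily large $D$. Then there is a partition for which $N_\gamma=\lceil|\Omega_\gamma^{\,r(D_\gamma)}|\rceil$ does not give a frame.*

If $\Omega$ is convex with inradius $a$, then $|\Omega^r|\le(1+r/a)^n|\Omega|$. So for partitions into large convex cells of bounded eccentricity, $(1+o(1))|\Omega_\gamma|$ eigenfunctions per cell give a nearly tight frame. This holds for every window if the cells have comparable sizes, and without that restriction for Schwartz windows. The coefficient 1 cannot be lowered, by the density theorem for multi-window Gabor frames applied to lattice tilings.

The weights $\sqrt\lambda$ cannot be replaced by $\lambda$ in this generality. Indeed, $\lambda_j^\gamma\le|\Omega_\gamma|$. For a partition into cubes whose sizes tend to zero at infinity, this gives
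$$\sum_{\gamma,j}|\langle\varphi_z,\lambda_j^\gamma e_j^\gamma\rangle|^2\le\sum_\gamma|\Omega_\gamma|\int_{\Omega_\gamma}k(w-z)^2\,dw\longrightarrow0\qquad(|z|\to\infty).$$
For admissible covers the two normalizations are equivalent, by Theorem C(c) below.

Theorem A rests on an exact criterion. For a nonincreasing function $\omega:[0,\infty)\to[0,\infty)$, put
$$[\omega]=\omega(0)+\int_0^\infty\omega(t)t^{n-1}\,dt.$$

**Theorem B.** *Let $\varphi$ be any window.*

*(a) For $\beta\ge1$ and $0<\varepsilon<1$ there is $c=c(\varphi,\beta,\varepsilon)>0$ with the following property. Suppose that $[\omega]\le c$, the cover has overlap $\beta$, and every discarded eigenvalue of each $H_\gamma$ is at most $|\Omega_\gamma|\omega(D_\gamma)$. Then $\mathcal E$ is a frame with bounds $1-\varepsilon$ and $\beta$.*

*(b) If $[\omega]=\infty$, there is a partition such that, for every $c>0$, retaining exactly the eigenvalues $\lambda_j^\gamma>c|\Omega_\gamma|\omega(D_\gamma)$ fails to give a frame.*

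Finally we identify the constant α. Put
$$M_\rho=\sup_z\#\{\gamma:z\in\Omega_\gamma^\rho\},\qquad \tau(\rho)=\int_{|z|>\rho}k,\qquad \Delta(\Omega)=\int_\Omega\int_{\Omega^c}k(z-w)^2\,dw\,dz.$$
If $M_1<\infty$, then $M_\rho<\infty$ for all $\rho$. Admissible covers satisfy both $M_1<\infty$ and $\sup D_\gamma<\infty$. The quantity $\Delta$ is a boundary term: $\Delta(\Omega)\le\operatorname{Per}(\Omega)\int|z|k(z)^2dz$ (see [1]).

**Theorem C.**

*(a) Let $k\in L^1$, and let $\alpha,\rho>0$ satisfy $q:=\sqrt{M_\rho/\alpha}+\sqrt\beta\,\tau(\rho)<1$. If*
$$N_\gamma\ge\min\{\alpha|\Omega_\gamma|,\ |\Omega_\gamma|+\alpha\Delta(\Omega_\gamma)\}\quad\text{for all }\gamma,$$
*then $\mathcal E$ is a frame with bounds $1-q^2$ and $\beta$.*

*(b) For every window, integer $M\ge2$, $\rho>0$ and $0<\alpha<M$, there is a partition with $M_\rho\le M$ for which $N_\gamma=\lceil\alpha|\Omega_\gamma|\rceil$ does not give a frame.*

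*(c) Suppose that $M_1<\infty$, and that either $k\in L^1$ or $\sup D_\gamma<\infty$. Then $\mathcal E$ is a frame if and only if $\mathcal E'$ is. In that case the unit vectors $\{e_j^\gamma:j\le N_\gamma,\ \lambda_j^\gamma>\theta\}$ form a frame for all small $\theta>0$. Moreover, the Dörfler–Romero theorem holds for every $L^2$ window.*

Thus, when $\tau(\rho)<1$, the infimum $\alpha_*$ of the constants that work for all partitions with $M_\rho\le M$ satisfies
$$M\le\alpha_*\le M(1-\tau(\rho))^{-2}.$$
For example, for the Gaussian in $d=1$ we have $\tau(\rho)=2e^{-\pi\rho^2/2}$, so $\alpha=1.01\,M_2$ works for every partition with $M_2<\infty$.

The optimality statements concern the classes of covers in the theorems. The counterexamples use disconnected cells whose diameters are not uniformly bounded.

## 2. Preliminaries

We use the following standard facts; see [8]. Moyal's identity gives
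$$\|V_hf\|_2=\|h\|\|f\|,\qquad V_{h_1}^*V_{h_2}=\langle h_1,h_2\rangle I.$$
Also $|V_h\pi(u)f(z)|=|V_hf(z-u)|$, and $V_hf$ is a Schwartz function when $f$ and $h$ are. The function $k$ is even, $k\le1$, and $\int k^2=1$. Put
$$\sigma(s)=\int_{|z|>s}k(z)^2\,dz,$$
which tends to $0$ as $s\to\infty$.

For real $m\in L^1\cap L^\infty$ we have $V^*mV=\int m(z)\langle\,\cdot\,,\varphi_z\rangle\varphi_z\,dz$. Therefore
$$\operatorname{tr}(V^*mV)=\int m,\qquad \|V^*mV\|_{HS}^2=\iint m(z)m(w)k(z-w)^2\,dz\,dw.\tag{3}$$
In particular $\operatorname{tr}H_\Omega=|\Omega|$ and $\operatorname{tr}(H_\Omega-H_\Omega^2)=\Delta(\Omega)$. Moreover $0\le H_\Omega\le I$, the operator $H_\Omega$ increases with $\Omega$, and $H_{\Omega+z}=\pi(z)H_\Omega\pi(z)^*$.

Let
$$R_\gamma=\sum_{j>N_\gamma}\lambda_j^\gamma\langle\,\cdot\,,e_j^\gamma\rangle e_j^\gamma$$
be the discarded part of $H_\gamma$. The frame operator of $\mathcal E$ is $S=\sum H_\gamma-\sum R_\gamma$, where both sums converge strongly. Since $I\le\sum H_\gamma\le\beta I$,
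$$\Big(1-\Big\|\sum_\gamma R_\gamma\Big\|\Big)I\le S\le\beta I.\tag{4}$$
Since $\lambda_j^\gamma\le1$, a lower frame bound for $\mathcal E'$ is also one for $\mathcal E$. So all our counterexamples for $\mathcal E$ apply to $\mathcal E'$ as well.

## 3. Summing the discarded parts

**Proposition 1.** *Consider a cover with overlap $\beta$, and suppose that $\|R_\gamma\|\le\theta_\gamma$.*

*(i) If $k\in L^1$, then for every $\rho>0$,*
$$\Big\|\sum R_\gamma\Big\|^{1/2}\le\Big\|\sum\theta_\gamma1_{\Omega_\gamma^\rho}\Big\|_\infty^{1/2}+\sqrt\beta\,\tau(\rho).$$

*(ii) For every window and every $\eta>0$ there is $\rho=\rho(\varphi,\eta)>0$ such that*
$$\Big\|\sum R_\gamma\Big\|^{1/2}\le\Big\|\sum\theta_\gamma1_{U_\gamma}\Big\|_\infty^{1/2}+\sqrt\beta\,\eta.$$
*Here $U_\gamma=B_{2D_\gamma+2\rho}(z_\gamma)$, with any choice of $z_\gamma\in\Omega_\gamma$.*

*Proof.* For arbitrary $f,f_\gamma\in L^2$, write
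$$R_\gamma^{1/2}f=R_\gamma^{1/2}f_\gamma+R_\gamma^{1/2}(f-f_\gamma).$$
Use $R_\gamma\le\theta_\gamma I$ on the first term and $R_\gamma\le H_\gamma$ on the second. The triangle inequality in $\ell^2(L^2)$ gives
$$\Big(\sum\langle R_\gamma f,f\rangle\Big)^{1/2}\le\Big(\sum\theta_\gamma\|f_\gamma\|^2\Big)^{1/2}+\Big(\sum\int_{\Omega_\gamma}|V(f-f_\gamma)|^2\Big)^{1/2}.\tag{5}$$

(i) Take $f_\gamma=H_{\Omega_\gamma^\rho}f$. Then $\|f_\gamma\|^2\le\int_{\Omega_\gamma^\rho}|Vf|^2$, which bounds the first term in (5). For $z\in\Omega_\gamma$,
$$|V(f-f_\gamma)(z)|\le\int_{|w-z|>\rho}|Vf(w)|\,k(z-w)\,dw.$$
The right side does not depend on $\gamma$. By Young's inequality its $L^2$ norm is at most $\tau(\rho)\|f\|$. Since $\sum1_{\Omega_\gamma}\le\beta$, part (i) follows.

(ii) Now $k$ need not be integrable, and the cells may occur at all scales. We use smooth cutoffs and the Hardy–Littlewood maximal operator $\mathcal M$.

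Fix $\chi\in C_c^\infty(\mathbb R^n)$ with $1_{B_1}\le\chi\le1_{B_2}$. With $\rho$ to be chosen, put
$$t_\gamma=D_\gamma+\rho,\qquad \chi_\gamma(z)=\chi\big((z-z_\gamma)/t_\gamma\big),\qquad f_\gamma=V_g^*(\chi_\gamma V_gf).$$
Then $\chi_\gamma=1$ on $\Omega_\gamma^\rho$. Also $\|f_\gamma\|^2\le\int_{U_\gamma}|V_gf|^2$, which bounds the first term in (5).

We claim that, with $C_0$ depending only on $\chi$,
$$|V_hf_\gamma|\le C_0\,\mathcal M(V_hf)\qquad\text{for all }h\in L^2\text{ and all }\gamma.\tag{6}$$
Let $[(x,\xi),(y,\zeta)]=\xi\cdot y-x\cdot\zeta$, so that $\pi(z)\pi(u)=e^{2\pi i[z,u]}\pi(u)\pi(z)$. This commutation relation gives
$$e^{-2\pi i[z,u]}V_gf(z)=V_{\pi(u)g}(\pi(u)f)(z).$$
By Fourier inversion,
$$\chi_\gamma(z)=\int\mu_\gamma(u)e^{-2\pi i[z,u]}\,du,\qquad |\mu_\gamma(u)|=t_\gamma^n|\mu(t_\gamma u)|,$$
where $\mu$ is a Schwartz function depending only on $\chi$. Moyal's identity now yields the Bochner integral
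$$f_\gamma=\int\mu_\gamma(u)\,\langle g,\pi(u)g\rangle\,\pi(u)f\,du.$$
Hence $|V_hf_\gamma|\le|\mu_\gamma|*|V_hf|$. Since $|\mu|$ has an integrable, radially decreasing majorant, (6) follows.

Write $\varphi=\psi+h$ with $\psi$ a Schwartz function, and put $K_\rho=|V_\psi g|\,1_{\{|z|>\rho\}}$. We have $f-f_\gamma=V_g^*((1-\chi_\gamma)V_gf)$, and $1-\chi_\gamma$ vanishes on $\Omega_\gamma^\rho$. Therefore $|V_\psi(f-f_\gamma)|\le K_\rho*|V_gf|$ on $\Omega_\gamma$. Together with (6), this gives
$$|V(f-f_\gamma)|\le|V_hf|+C_0\mathcal M(V_hf)+K_\rho*|V_gf|\qquad\text{on }\Omega_\gamma.$$
The right side does not depend on $\gamma$. By the maximal theorem and Young's inequality, its $L^2$ norm is at most $(C_1\|h\|+\|K_\rho\|_1)\|f\|$, where $C_1$ depends only on $\chi$.

Choose $\psi$ so that $C_1\|h\|\le\eta/2$, and then $\rho$ so that $\|K_\rho\|_1\le\eta/2$. The second term in (5) is then at most $\sqrt\beta\,\eta\|f\|$. ∎

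**Proof of Theorem B(a).** Apply Proposition 1(ii) with $\eta=\frac12\sqrt{\varepsilon/\beta}$ and $\theta_\gamma=|\Omega_\gamma|\omega(D_\gamma)$. If $z\in U_\gamma$ and $w\in\Omega_\gamma$, then $|z-w|\le3D_\gamma+2\rho$. Since $\omega$ is nonincreasing, for every $z$ we get
$$\begin{aligned}
\sum_\gamma\theta_\gamma1_{U_\gamma}(z)
&\le\sum_\gamma\int_{\Omega_\gamma}\omega\Big(\frac{(|z-w|-2\rho)_+}{3}\Big)\,dw\\
&\le\beta\Big(|B_{4\rho}|\,\omega(0)+\int_{\mathbb R^n}\omega(|u|/6)\,du\Big)
\le C(n,\rho)\,\beta\,[\omega].
\end{aligned}$$
Take $c=\varepsilon/(4\beta C(n,\rho))$. Then $\|\sum R_\gamma\|\le\varepsilon$, and (4) finishes the proof. ∎

## 4. An eigenvalue bound for arbitrary sets

Define the nonincreasing function
$$\kappa(r)=\inf_{0<s<r}\frac{\sigma(s)}{|B_r|-|B_s|}.$$
The next lemma needs no boundary regularity. Its proof uses the accumulated spectrogram of [1].

**Lemma 2.** *If $\Omega$ is nonempty, bounded and measurable, and $j\ge|\Omega^r|$, then $\lambda_j(H_\Omega)\le|\Omega|\,\kappa(r)$.*

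*Proof.* We may assume $\lambda_j>0$. Put $p(z)=\sum_{i\le j}|Ve_i(z)|^2$. Then $\int p=j$, and $p\le1$ by Bessel's inequality. Also
$$\lambda_j\,p(z)\le\langle H_\Omega\varphi_z,\varphi_z\rangle=\int_\Omega k(z-w)^2\,dw.$$
Let $0<s<r$. Use the first bound on $\Omega^s$ and the second on its complement:
$$|\Omega^r|\le j\le|\Omega^s|+\lambda_j^{-1}|\Omega|\,\sigma(s).$$

Since $\Omega^r=\Omega^s+B_{r-s}$, the Brunn–Minkowski inequality gives
$$|\Omega^r|^{1/n}\ge|\Omega^s|^{1/n}+|B_{r-s}|^{1/n}.$$
We have $|\Omega^s|\ge|B_s|$, and $(x+y)^n-x^n$ increases in $x$ for $x,y\ge0$. Hence $|\Omega^r|-|\Omega^s|\ge|B_r|-|B_s|$, and the lemma follows. ∎

**Proof of Theorem A(a)–(c).** By Lemma 2, condition (1) implies that the discarded eigenvalues of $H_\gamma$ are at most $|\Omega_\gamma|\kappa(r(D_\gamma))$. By Theorem B(a), it suffices to arrange $[\kappa\circ r]\le c$. Taking $s=r/2$ in the definition of $\kappa$ gives
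$$\kappa(r)\le C_n\,\sigma(r/2)\,r^{-n}.\tag{7}$$

(a) Since $n\ge2$, the integral $\int_0^\infty t^{n-1}(1+t)^{-n}\log^{-n}(2+t)\,dt$ converges. By (7), the stated function works when $C$ is large.

If all diameters are at most $D$ and we use one radius $r$, we may take $\omega=\kappa(r)1_{[0,D]}$. Then $[\omega]=\kappa(r)(1+D^n/n)$. By (7), $\kappa(r)=o(r^{-n})$. So for each fixed $a>0$, the radius $r=aD$ works for all large $D$.

(b) For a Schwartz window, (7) gives $\kappa(r)\le C_pr^{-p}$ for $r\ge1$ and every $p$. Choose $p>n/\delta$, and then $C$ large.

(c) For the Gaussian, $k(z)^2=e^{-\pi|z|^2}$, and hence
$$\sigma(s)=e^{-\pi s^2}\sum_{i=0}^{d-1}\frac{(\pi s^2)^i}{i!}.\tag{8}$$
For $r\ge2$ take $s^2=r^2-1$. Then $\sigma(s)\le C_nr^{n-2}e^{-\pi r^2}$ and $|B_r|-|B_s|\ge\pi^dr^{n-2}/d!$. Thus $\kappa(r)\le C_n'e^{-\pi r^2}$. For the stated function,
$$\kappa(r(t))\le C_n'\,e^{-C}(e+t)^{-n}\log^{-2}(e+t).$$
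So $[\kappa\circ r]\le c$ when $C$ is large. ∎

## 5. Sharpness of Theorems A and B

The retained eigenfunctions of a cell do not detect a piece of it whose measure is much smaller than their eigenvalues. The next lemma shows that a large region made of such pieces destroys the lower frame bound.

**Lemma 3.** *Consider a partition and a measurable set $Q\supset B_s(z)$. Suppose that $|\Omega_\gamma\cap Q|\le\delta\lambda_j^\gamma$ for every retained index $(\gamma,j)$. Then*
$$\langle S\varphi_z,\varphi_z\rangle\le2\delta+2\sigma(s).$$

*Proof.* Fix $\gamma$, and put
$$u=\sum_{j\le N_\gamma}\langle\varphi_z,e_j^\gamma\rangle e_j^\gamma,\qquad a_\gamma=\sum_{j\le N_\gamma}\lambda_j^\gamma|\langle\varphi_z,e_j^\gamma\rangle|^2.$$
Then
$$a_\gamma=\int_{\Omega_\gamma}V\varphi_z\,\overline{Vu}=\int_{\Omega_\gamma}|Vu|^2.$$
Since $|Vu|\le\|u\|$, the hypothesis gives
$$\int_{\Omega_\gamma\cap Q}|Vu|^2\le|\Omega_\gamma\cap Q|\,\|u\|^2\le\delta a_\gamma.$$
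Apply Cauchy–Schwarz separately inside and outside $Q$:
$$a_\gamma\le\sqrt{\delta a_\gamma}\,\|V\varphi_z\|_{L^2(\Omega_\gamma\cap Q)}+\sqrt{a_\gamma}\,\|V\varphi_z\|_{L^2(\Omega_\gamma\setminus Q)}.$$
Thus
$$a_\gamma\le2\delta\int_{\Omega_\gamma\cap Q}|V\varphi_z|^2+2\int_{\Omega_\gamma\setminus Q}|V\varphi_z|^2.$$
Summing over $\gamma$ proves the lemma. ∎

In both constructions below we build a sequence of configurations, each consisting of finitely many disjoint bounded cells. To *assemble* them, translate the configurations so that they are disjoint, and cut the remaining space along the unit grid. The result is a partition, and the translations do not change eigenvalues.

**Proof of Theorem B(b).** Fix an integer $\ell\ge1$. Consider the cubes $E_i=i+[0,1)^n$, $i\in\mathbb Z^n$, that are disjoint from $B_\ell$. Put $t_i=|i|+2\ell+\sqrt n$.

Since $\omega$ is nonincreasing and $[\omega]=\infty$, we have $\sum_i\omega(t_i)=\infty$. Choose a finite set $I$ of these indices with $\sum_{i\in I}\omega(t_i)\ge\ell|B_\ell|$. Partition $B_\ell$ into measurable sets $q_i$, $i\in I$, with $|q_i|\le\omega(t_i)/\ell$.

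The cell $\Omega_i=E_i\cup q_i$ has measure at least 1 and diameter at most $t_i$. For any $c>0$, its retained eigenvalues therefore exceed $c\,\omega(t_i)\ge c\ell|q_i|$.

Assemble these configurations for $\ell=1,2,\dots$, and let $z_\ell$ be the center of the translated ball $B_\ell$. The partition does not depend on $c$. Lemma 3 gives
$$\langle S\varphi_{z_\ell},\varphi_{z_\ell}\rangle\le\frac2{c\ell}+2\sigma(\ell)\longrightarrow0.$$
So there is no positive lower frame bound. ∎

For Theorem A(d) we need sets for which the Gaussian factor $e^{-\pi r^2}$ from Lemma 2 is attained. We use balls with many holes of radius slightly larger than $r$.

**Lemma 4.** *Let $\varphi=g$. For large $r$, put $L=r^{2n+2}$ and $\theta=\frac14e^{-3\pi}e^{-\pi r^2}$. There is a measurable set $E\subset B_L$ such that*
$$\lambda_j(H_E)\ge\theta\qquad\text{for all }j\le|E^r|+|B_{r+1}|+1.$$

*Proof.* Constants in this proof depend only on $n$. Put
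$$a=r+\frac1r,\qquad W=\mathbb R^n\setminus\bigcup_{y\in5a\mathbb Z^n}B_a(y),\qquad E=W\cap B_L.$$

*Step 1: $H_W\ge2\theta I$.* By the Bargmann transform [8, §3.4], the function $z\mapsto|Vf(y+z)|^2e^{\pi|z|^2}$ is, up to a reflection, the squared modulus of an entire function on $\mathbb C^d$. Its spherical means are therefore nondecreasing. Since $\int e^{-\pi|z|^2}dz=1$, it follows that
$$\int_{B_{2a}(y)\setminus B_a(y)}|Vf|^2\ge\big(\sigma(a)-\sigma(2a)\big)\int_{B_{2a}(y)}|Vf|^2.$$
By (8) and $a^2\le r^2+3$, for large $r$ we have
$$\sigma(a)-\sigma(2a)\ge\tfrac12e^{-\pi a^2}\ge2\theta.$$
The balls $B_{2a}(y)$, $y\in5a\mathbb Z^n$, are disjoint, and the complement of their union lies in $W$. Summing over $y$ proves Step 1.

Since $1_E\ge1_W-1_{B_L^c}$, we obtain
$$H_E\ge2\theta I-(I-H_{B_L}).\tag{9}$$

*Step 2: counting eigenvalues.* Put $\Lambda=\pi L^2$, so that $|B_L|=\Lambda^d/d!$. The Bargmann transform maps the Hermite functions $h_\nu$, $\nu\in\mathbb N_0^d$, to normalized monomials. As in Daubechies [3], integration in polar coordinates shows that $I-H_{B_L}$ is diagonal in this basis, with eigenvalues
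$$\frac1{(|\nu|+d-1)!}\int_\Lambda^\infty t^{|\nu|+d-1}e^{-t}\,dt=\mathbb P(X\le|\nu|+d-1).$$
Here $X$ is a Poisson variable with mean $\Lambda$.

Use the Chernoff bound $\mathbb P(X\le\Lambda-x)\le e^{-x^2/(2\Lambda)}$ with $x=2\pi rL$. For large $r$, the eigenvalue above is at most $e^{-2\pi r^2}\le\theta$ whenever $|\nu|+d\le\Lambda-x$. The number of such $\nu$ is at least
$$\frac{(\Lambda-x-d)^d}{d!}\ge|B_L|-CrL^{n-1}.$$
By (9) and the min–max principle, $H_E$ has at least $|B_L|-CrL^{n-1}$ eigenvalues that are $\ge\theta$.

*Step 3: the volume of $E^r$.* The set $E^r$ lies in $B_{L+r}$. It misses the open ball of radius $1/r$ about each $y\in5a\mathbb Z^n$. At least a constant times $(L/r)^n$ of these centers lie in $B_L$. Hence, for some $c_1>0$,
$$|E^r|+|B_{r+1}|+1\le|B_L|+C'rL^{n-1}-c_1L^nr^{-2n}.$$
Since $L^nr^{-2n}=r^2L^{n-1}$, the right side is at most $|B_L|-CrL^{n-1}$ for large $r$. ∎

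**Proof of Theorem A(d).** Take a large $D$ satisfying (2), and define $s\ge r(D)$ by
$$\pi s^2=n\log D-(n+1)^2\log\log D.$$
Let $E,L,\theta$ be given by Lemma 4 with radius $s$. Then
$$s\asymp(\log D)^{1/2},\qquad L\asymp(\log D)^{n+1},\qquad\theta\asymp D^{-n}(\log D)^{(n+1)^2}.$$

Put $p=\lfloor D/(8\sqrt nL)\rfloor$ and $Q=[-s,s]^n\subset B_L$. Partition $Q$ into $p^n$ cubes $q_i$ of equal size, indexed by $i\in\{1,\dots,p\}^n$. For large $D$ each has diameter at most 1. Define
$$\Omega_i=(E+3Li)\cup q_i.$$
These cells are disjoint and lie in $B_{D/2}$. Thus $r(D_i)\le s$, and
$$N_i=\big\lceil|\Omega_i^{\,r(D_i)}|\big\rceil\le|E^s|+|B_{s+1}|+1.$$
Since $H_{\Omega_i}\ge H_{E+3Li}$, all retained eigenvalues of these cells are at least $\theta$. Moreover,
$$\delta_D:=\frac{|q_i|}{\theta}\le C\,\frac{s^nL^n}{D^n\theta}\le C'(\log D)^{n/2+n(n+1)-(n+1)^2}=C'(\log D)^{-n/2-1}.$$

Assemble these configurations along a sequence $D\to\infty$ satisfying (2). At the center $z_D$ of the translated cube $Q$, Lemma 3 gives
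$$\langle S\varphi_{z_D},\varphi_{z_D}\rangle\le2\delta_D+2\sigma(s)\longrightarrow0.$$
So $\mathcal E$ is not a frame. ∎

## 6. Proof of Theorem C

**(a)** We use the classical comparison of $\operatorname{tr}H$ and $\operatorname{tr}H^2$, which goes back to Landau; see [1]. Suppose that $\lambda_j(H_\Omega)>1/\alpha$. Then $j<\alpha|\Omega|$, and
$$j-|\Omega|\le\sum_{i\le j}(1-\lambda_i)\le\alpha\sum_i\lambda_i(1-\lambda_i)=\alpha\Delta(\Omega).$$
So the hypothesis on $N_\gamma$ implies $\|R_\gamma\|\le1/\alpha$. Proposition 1(i) gives $\|\sum R_\gamma\|\le q^2$. Now apply (4).

**(b)** Decreasing α only removes vectors, so we may assume $1<\alpha<M$. Fix numbers $a,b$ with
$$1/M<b<a<1/\alpha.$$

*Mixing.* Let $U$ be bounded and measurable, and let $J\subset[0,1)$ be an interval. Let $U_m$ consist of the $z\in U$ for which the fractional part of $mz_1$ lies in $J$. Then $1_{U_m}-|J|1_U\to0$ weakly in $L^2(U)$ as $m\to\infty$. The kernel $k(z-w)^2$ defines a compact operator on $L^2(U)$, so (3) gives
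$$|U_m|\to|J||U|,\qquad\big\|H_{U_m}-|J|H_U\big\|\to0.\tag{10}$$

*An auxiliary set.* We claim that for every $v>0$ there is a bounded set $E$ with
$$\lambda_j(H_E)>b\qquad\text{for all }j\le\lceil\alpha(|E|+v)\rceil.\tag{11}$$
Fix $t\in(b/a,1)$. For a cube $Q$,
$$\#\{j:\lambda_j(H_Q)>t\}\ge\sum_{\lambda_j>t}\lambda_j\ge|Q|-\frac{\Delta(Q)}{1-t}.$$
As the side length tends to infinity, dominated convergence gives
$$\Delta(Q)=\int k(u)^2\,|Q\setminus(Q+u)|\,du=o(|Q|).$$
Since $\alpha a<1$, the eigenvalue count exceeds $\alpha(a|Q|+1+v)+1$ for a large cube $Q$. By (10), choose $E\subset Q$ with $|E|\le a|Q|+1$ and $\|H_E-aH_Q\|<at-b$. This set satisfies (11).

*The configurations.* Fix an integer $\ell\ge1$. By (10), partition $B_\ell$ into $q_1,\dots,q_M$ with $\|H_{q_i}-M^{-1}H_{B_\ell}\|\le1/\ell$. Take $E$ as in (11) with $v=|B_{\ell+3\rho}|$. Choose translates $E_1,\dots,E_M$ of $E$ at distance greater than $2\rho$ from each other and from $B_{\ell+3\rho}$. Put
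$$\Omega_1=q_1\cup E_1\cup(B_{\ell+3\rho}\setminus B_\ell),\qquad\Omega_i=q_i\cup E_i\quad(2\le i\le M).$$
By (11), all retained eigenvalues of these cells exceed $b$.

For any measurable $A\subset B_\ell^c$ we have $\|H_A\varphi\|\le\sqrt{\sigma(\ell)}$. Therefore
$$\|(H_{\Omega_i}-M^{-1})\varphi\|\le\ell^{-1}+2\sqrt{\sigma(\ell)}.$$
Expanding in eigenfunctions gives
$$\sum_{j\le N_i}|\langle\varphi,e_j^i\rangle|^2\le\frac{\big(\ell^{-1}+2\sqrt{\sigma(\ell)}\big)^2}{(b-1/M)^2}=:\eta_\ell.$$
In any partition containing these cells, all other cells lie outside $B_\ell$. Hence
$$\langle S\varphi,\varphi\rangle\le M\eta_\ell+\sigma(\ell),\tag{12}$$
and the right side tends to $0$ as $\ell\to\infty$.

*The partition.* Divide $\mathbb R^n$ into concentric shells $A_1,A_2,\dots$, the first being a ball. Make $A_\ell$ so wide that it contains a translate of the $\ell$-th configuration at distance greater than $2\rho$ from $A_\ell^c$. Let the rest of $A_\ell$ be one further cell.

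A point within distance $\rho$ of a translated ball $B_\ell$ is within distance $\rho$ of at most $M$ cells, because of the ring attached to $\Omega_1$. Every other point is within distance $\rho$ of at most two cells. So $M_\rho\le M$. The translated versions of (12) show that there is no positive lower frame bound.

**(c)** Let $T_\theta=\sum_\gamma H_\gamma1_{[0,\theta]}(H_\gamma)$. We first show that
$$\|T_\theta\|\to0\qquad(\theta\to0).\tag{13}$$
If $k\in L^1$, Proposition 1(i) gives
$$\|T_\theta\|^{1/2}\le\sqrt{\theta M_\rho}+\sqrt\beta\,\tau(\rho)$$
for every $\rho$. If $D=\sup D_\gamma<\infty$, then $U_\gamma\subset\Omega_\gamma^{2D+2\rho}$. Proposition 1(ii) then gives
$$\|T_\theta\|^{1/2}\le\sqrt{\theta M_{2D+2\rho}}+\sqrt\beta\,\eta$$
for every $\eta>0$, with $\rho=\rho(\varphi,\eta)$. In both cases (13) follows.

Suppose that $\mathcal E$ has lower frame bound $A>0$. Take $\theta$ so small that $\|T_\theta\|\le A/2$. Then
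$$\frac A2\|f\|^2\le\sum_\gamma\ \sum_{j\le N_\gamma,\ \lambda_j^\gamma>\theta}\lambda_j^\gamma|\langle f,e_j^\gamma\rangle|^2\le\beta\|f\|^2.$$
The eigenvalues in this sum lie in $(\theta,1]$. So the corresponding unit vectors form a frame with bounds $A/2$ and $\beta/\theta$, and $\mathcal E'$ has lower bound $\theta A/2$. The upper bound $\beta$ for $\mathcal E'$ and the converse implication follow from $\lambda_j^\gamma\le1$ and (4).

Finally, choose $\theta$ with $\|T_\theta\|<1$ and put $\alpha=1/\theta$. If $N_\gamma\ge\alpha|\Omega_\gamma|$, then all discarded eigenvalues are at most $\theta$, so $\sum R_\gamma\le T_\theta$. By (4), $\mathcal E$ is a frame, and hence so is $\mathcal E'$. This applies to every admissible cover and every $L^2$ window. ∎

## References

1. L. D. Abreu, K. Gröchenig, J. L. Romero, *On accumulated spectrograms*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1404.7713.
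2. M. Bownik, J. T. van Velthoven, *Frame redundancy and Beurling density*, arXiv:2509.11887.
3. I. Daubechies, *Time-frequency localization operators: a geometric phase space approach*, IEEE Trans. Inform. Theory 34 (1988).
4. M. Dörfler, H. G. Feichtinger, K. Gröchenig, *Time-frequency partitions for the Gelfand triple $(S_0,L^2,S_0')$*, Math. Scand. 98 (2006).
5. M. Dörfler, K. Gröchenig, *Time-frequency partitions and characterizations of modulation spaces with localization operators*, J. Funct. Anal. 260 (2011); arXiv:0912.1945.
6. M. Dörfler, J. L. Romero, *Frames adapted to a phase-space cover*, Constr. Approx. 39 (2014); arXiv:1207.5383.
7. M. Dörfler, G. A. Velasco, *Sampling time-frequency localized functions and constructing localized time-frequency frames*, arXiv:1507.07291.
8. K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.
9. L. Köhldorfer, P. Balazs, *Localization of operator-valued frames*, arXiv:2503.24170.
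10. F. Marceca, J. L. Romero, M. Speckbacher, L. Valentini, *Spectral deviation of concentration operators on reproducing kernel Hilbert spaces*, arXiv:2603.10813.
11. J. L. Romero, *Characterization of coorbit spaces with phase-space covers*, J. Funct. Anal. 262 (2012).
12. E. Skrettingland, *On Gabor g-frames and Fourier series of operators*, arXiv:1906.09662.
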